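\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\TT}{\mathbb T}
\newcommand{\Aa}{\mathbb A}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\bflaep}{{\boldsymbol{\epsilon\lambda}}}
\newcommand{\Pcat}{\mathcal P(\bflaep)}
\newcommand{\bw}{\mathbf w}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Std}{\operatorname{Std}}
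\newcommand{\col}{\operatorname{col}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[A direct proof of the simple character formula]{A direct proof of the simple character formula for finite $W$-superalgebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Cheng and Wang that the simple modules in parabolic categories for finite $W$-superalgebras of type $A$ categorify a dual canonical basis. We filter $U(\gl_{n|m})$ so that the associated graded algebra is a Weyl--Clifford algebra tensored with a symmetric algebra. This yields an exact functor on the BGG category which preserves Verma modules and sends simple modules to simple modules or zero. The standard modules are then handled by comparing traces at generic weights. The argument needs no Whittaker categories, deformation quantization or Gelfand--Tsetlin characters.
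\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The goal}

Highest weight theory for a finite $W$-algebra $U(\g,e)$ was set up in \cite{BGK08}, and its parabolic version in \cite{Los12}. For $\g=\gl_{n|m}$ and $e=0$, the simple characters are given by the Brundan--Kazhdan--Lusztig (BKL) theorem, conjectured in \cite{Bru03} and proved in \cite{CLW15,BLW17}. Cheng and Wang \cite{CW26} extended this to all even nilpotent $e$ and all parabolic categories with even Levi subalgebra. Their proof passes through Whittaker categories, the Losev--Shu--Xiao decomposition, and a character identity coming from shifted Yangians.

The goal of this paper is to deduce their formula, in its full generality, from the case $e=0$ by a short argument inside the enveloping algebra.

\subsection{Simple character formulas}

A signed multi-partition $\bflaep$ determines a finite $W$-superalgebra $W=U(\gl_{n|m},e)$ and a parabolic category $\Pcat$ of $W$-modules. The standard modules $\Delta(A)$ and the simple modules $L(A)$ in $\Pcat$ are indexed by the standard multi-tableaux $A\in\Std$. The same set indexes the standard basis $\{\Delta_A\}$ and the dual canonical basis $\{L_A\}$ of a tensor product $P^{\bflaep}(\VV)$ of polynomial $U_q(\gl_\infty)$-modules and their duals. The following is \cite[Theorem~B]{CW26}; hats denote completions, and the subscript $\Z$ denotes specialization at $q=1$.

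\begin{alphatheorem}[Theorem \ref{thm:main}]\label{thm:A}
\leavevmode
\begin{enumerate}
\item The assignment $[\Delta(A)]\mapsto\Delta_A$, for $A\in\Std$, defines a $\Z$-linear isomorphism $\Psi:[\Pcat]^\wedge\to\widehat P^{\bflaep}(\VV_\Z)$.
\item We have $\Psi([L(A)])=L_A$ for all $A\in\Std$.
\end{enumerate}
\end{alphatheorem}

The proof has two steps. A multi-tableau $B$ labels a Verma module $\mc M(B)$ and a simple module $\mc L(B)$ in the BGG category $\mc O$ of $\g$. It also labels a Verma module $M(B)$ and a simple module $L(B)$ over $W$. Let $\Row$ be the set of multi-tableaux with antidominant rows.

\begin{alphatheorem}[Theorem \ref{thm:functor}]\label{thm:B}
There is an exact functor from $\mc O$ to $W$-modules which sends $\mc M(B)$ to $M(B)$. It sends $\mc L(B)$ to $L(B)$ if $B\in\Row$, and to zero otherwise.
\end{alphatheorem}

Here is the idea. Take a $\Z$-grading of $\g$ in which $e$ has degree $2$. For $x$ of degree $j$, give $x-\operatorname{str}(ex)$ the filtration degree $j+1$. Then $\gr U(\g)$ is the tensor product of a Weyl--Clifford algebra and $S(\g_e)$. By the Poincar\'e lemma the first factor lifts to a completion of $U(\g)$, and its centralizer is $W$. The grading by columns, which defines $W$, and the grading by rows, which defines $\mc O$, give the same completion. The functor takes vacuum vectors for the Weyl--Clifford algebra.

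The second step concerns the modules $K(B)$ which result when the finite-dimensional modules in the definition of $\Delta(A)$ are replaced by Verma modules.

\begin{alphatheorem}[Theorem \ref{thm:trace}]\label{thm:C}
The modules $K(B)$ and $M(B)$ have the same composition factors, with the same multiplicities.
\end{alphatheorem}

Both modules depend polynomially on $B$. For generic $B$, central characters force them to be simple and isomorphic, so their traces agree for every $B$. Theorem~\ref{thm:A} then follows from the Weyl character formula and the BKL theorem.

\subsection{Relations to other works}

Besides textbook facts on $\mc O$ and on the center of $U(\gl_{n|m})$, the proof quotes three results, each stated where it is used:

$\triangleright$ the BKL theorem, which is the case $e=0$, $\Pcat\subset\mc O$ of Theorem~\ref{thm:A} for a Borel subalgebra, and is also an input in \cite{CW26};

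$\triangleright$ Kostant's theorem that a principal $W$-algebra is the center \cite{Kos78};

$\triangleright$ the Artin--Rees lemma for nilpotent Lie algebras \cite[\S4.2]{MR01}.

\noindent
Two more results underlie the statement of Theorem~\ref{thm:A}, here as in \cite{CW26}. One is Brundan's theorem on the standard basis of a polynomial representation \cite{Bru06}. The other is the list of finite-dimensional simple $U(\gl_n,e)$-modules \cite{BK08}, which serves only to name the simple objects of $\Pcat$. No result of \cite{CW26} is used.

Several of the ideas have earlier sources. Splitting a Weyl algebra off a completed enveloping algebra, and comparing two completions to study category $\mc O$, are due to Losev \cite{Los10,Los12}. The super versions are in \cite{SX20,CW25}, and our successive approximation is the familiar formal Darboux argument. Our functor is modeled on Losev's generalized Soergel functor \cite{Los15}; see \cite{BG19} for principal $W$-superalgebras. Theorem~\ref{thm:B} can also be obtained by composing Backelin's functor \cite{Ba97,CCM23} with Losev's equivalence; see \cite{CW25} and, for the underlying multiplicity formula, \cite{MS97}. For a single partition, Theorem~\ref{thm:C} is \cite[Corollary~6.3]{BK08}, and Lu and Peng \cite{LP26} proved a super analogue. Those proofs also reduce to generic weights, where they compute Gelfand--Tsetlin characters.

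The simplification has two sources. The filtration above reduces the decomposition theorem, the PBW theorem for $W$ and the study of the functor to brief arguments with leading terms, uniformly in the signs. The use of central characters removes the Gelfand--Tsetlin computation altogether.

\subsection{Organization}

Section~\ref{sec:bases} recalls the bases and compares them. Section~\ref{sec:W} realizes $W$ as a centralizer. Section~\ref{sec:char} proves Theorems~\ref{thm:B}, \ref{thm:C} and \ref{thm:A}, in this order.

\section{Dual canonical and standard bases}\label{sec:bases}

In this section we fix the combinatorial notation and record the one comparison of bases that we need.

\subsection{Tableaux and orderings}

Fix partitions $\la^{(1)},\dots,\la^{(r)}$ and signs $\ep_1,\dots,\ep_r$. Draw each $\la^{(k)}$ left-justified, with its longest row at the bottom. Stack these diagrams, called \emph{blocks}, with $\la^{(1)}$ on top. Number the boxes $1,\dots,N$ along the rows, starting with the top row. Box $i$ lies in column $\col(i)$ and carries the sign $s_i$ of its block. There are $n$ signs $+$ and $m$ signs $-$.

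A \emph{tableau} is a filling $B=(b_1,\dots,b_N)$. Its entries are integers unless we write $B\in\C^N$. Let $\Row$ be the set of $B$ with $s_ib_i\le s_ib_{i+1}$ whenever $i,i+1$ lie in the same row. Let $\Std\subset\Row$ consist of those $B$ for which also $s_ib_i>s_ib_j$ whenever $i$ is directly above $j$ in the same block. Let $C$ be the group of permutations of the boxes that preserve each column of each block.

Put $\wt^j(B)=\sum_{i\ge j}s_i\delta_{b_i}\in\bigoplus_{a\in\Z}\Z\delta_a$. The Bruhat order $B'\preceq B$ means that $\wt^1(B')=\wt^1(B)$ and
\begin{equation}\label{eq:order}
\wt^j(B)-\wt^j(B')\in\sum_a\Z_{\ge0}(\delta_a-\delta_{a+1})
\end{equation}
for all $j$. We write $B'\preceq_T B$ if either $B'\preceq B$, or else $\wt^1(B')=\wt^1(B)$ and \eqref{eq:order} holds whenever $j$ is the first box of a block, with a nonzero difference for some such $j$. This is a partial order with finite intervals. On $\Std$ it is the order used in \cite{CW26}.

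If a free module has a basis indexed by tableaux, its \emph{completion} consists of the formal sums whose support lies in a finite union of sets $\{B'\mid B'\preceq_TB\}$.

\subsection{Tensor product modules}

We work over $\mc Z=\Z[q,q^{-1}]$, with the conventions of \cite{Bru03,Bru06} for $U_q(\gl_\infty)$. Let $\VV^+$ be the natural module and $\VV^-$ its restricted dual. The module $\TT=\VV^{s_1}\otimes\dots\otimes\VV^{s_N}$ has the monomial basis $\{M_B\}$.

Let $\pi:\TT\to S$ be the projection onto the tensor product of the $q$-symmetric powers attached to the rows. The vectors $\Pi_B=\pi(M_B)$, for $B\in\Row$, form a basis of $S$. If $B\notin\Row$ and $B'\in\Row$ is obtained by sorting its rows, then $B'\prec B$ and
\begin{equation}\label{eq:straighten}
\pi(M_B)=q^{-k}\Pi_{B'}\qquad\text{for some }k>0.
\end{equation}

Suppose first that there is one block, of shape $\la$ and sign $\ep$. The tensor product of the $q$-exterior powers attached to the columns maps to $S$ by an $R$-matrix followed by $\pi$. The image is the irreducible module $P^\la(\VV^\ep)$. For $A\in\Std$, let $V_A$ be the image of the product of the $q$-wedges of the columns of $A$. By \cite[Theorem~26]{Bru06}, the $V_A$ form a basis of a bar-stable integral form of $P^\la(\VV^\ep)$, and
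\begin{equation}\label{eq:brundan}
\overline{V_A}\in V_A+\sum_{A'\prec A}\mc ZV_{A'},\qquad
V_A\in\Pi_A+\sum_{B\in\Row}q^{-1}\Z[q^{-1}]\Pi_B .
\end{equation}
(The case $\ep=-$ reduces to $\ep=+$ by the diagram automorphism that negates all entries.)

In general, let $P=P^{\bflaep}(\VV)=\bigotimes_kP^{\la^{(k)}}(\VV^{\ep_k})$, with its inclusion $\jmath:P\to S$. Its \emph{standard basis} consists of the vectors $\Delta_A=\bigotimes_kV_{A^{(k)}}$ for $A\in\Std$, where $A^{(k)}$ is the $k$th block of $A$. At $q=1$ the $R$-matrix is a permutation of tensor factors, so
\begin{equation}\label{eq:alt}
\jmath(\Delta_A)=\sum_{\sigma\in C}\sgn(\sigma)\,\pi(M_{\sigma A})\qquad(q=1).
\end{equation}

\subsection{Dual canonical bases}

The maps $\pi$ and $\jmath$ preserve the multiset of entries in each block, so they extend to the completions $\widehat\TT,\widehat S,\widehat P$. These carry bar involutions, given by the bar involutions of the factors followed by the quasi-$R$-matrix \cite[\S27.3]{Lus10}. Both $\pi$ and $\jmath$ commute with them.

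The nonconstant terms of the quasi-$R$-matrix lower the weight of the right-hand factor. Hence bar is unitriangular on $\{M_B\}$ and $\{\Pi_B\}$ for $\preceq$, and by \eqref{eq:brundan} on $\{\Delta_A\}$ for $\preceq_T$. Lusztig's lemma \cite[24.2.1]{Lus10} now gives unique bar-invariant elements
\[
\pounds_B\in M_B+\sum_{B'\prec B}q^{-1}\Z[q^{-1}]M_{B'},\qquad
L_A\in\Delta_A+\sum_{A'\prec_TA}q^{-1}\Z[q^{-1}]\Delta_{A'}
\]
in $\widehat\TT$ and $\widehat P$. These are the \emph{dual canonical bases}.

\begin{lem}\label{lem:bases}
We have $\pi(\pounds_B)=0$ for $B\notin\Row$, and $\pi(\pounds_A)=\jmath(L_A)$ for $A\in\Std$. The vectors $\pi(\pounds_B)$, for $B\in\Row$, are unitriangular with respect to $\{\Pi_B\}$.
\end{lem}

\begin{proof}
The last claim follows from \eqref{eq:straighten}. By \eqref{eq:straighten} and \eqref{eq:brundan}, the elements $\pi(\pounds_B)$ for $B\notin\Row$, and $\pi(\pounds_A)-\jmath(L_A)$ for $A\in\Std$, have all their coefficients in $q^{-1}\Z[q^{-1}]$. They are also bar-invariant. Such an element is zero, since its coefficient at a maximal tableau of its support would be bar-invariant.
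\end{proof}

\section{Finite $W$-superalgebras as centralizers}\label{sec:W}

In this section we embed $W$ in a completion of $U(\g)$. Brackets are supercommutators, and an ordered monomial contains each odd generator at most once. We do not distinguish a module from its parity shift.

\subsection{Finite $W$-superalgebras}

Let $\g=\gl_{n|m}$, where the matrix unit $E_{ij}$ is even exactly when $s_i=s_j$. Write $U=U(\g)$, and let $Z(\g)$ be its center. Let $\g=\mf n^-\oplus\mf h\oplus\mf n$ be the decomposition into lower triangular, diagonal and upper triangular matrices, and let $\mf b=\mf h\oplus\mf n$. Put
\[
e=\sum_{i,\,i+1\text{ in one row}}E_{i,i+1},\qquad
\chi(x)=\operatorname{str}(ex),\qquad \bar x=x-\chi(x)\in U .
\]
The good grading $\g=\bigoplus\g(k)$ puts $E_{ij}$ in degree $2(\col(j)-\col(i))$. Let $\mf m$ and $\mf p$ be its negative and nonnegative parts. The centralizer $\g_e$ preserves the kernel of each power of $e$, so $\g_e\subset\mf p$. Define
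\[
Q=U/U\bar{\mf m},\qquad W=U(\g,e)=\{u\in Q\mid\bar{\mf m}u=0\},
\]
with the product induced from $U$. We write $1_Q$ for the image of $1$ in $Q$. The \emph{Miura transform} is the homomorphism $W\subset Q\cong U(\mf p)\to U(\g(0))$.

Let $\mf t=\mf h\cap\g_e$, the diagonal matrices that are constant along rows. Both $\mf t$ and $Z(\g)$ map to $W$. By a \emph{weight} we mean a $\mf t$-weight, except for highest weights of modules over Lie (super)algebras. The weight of an element of $U$ determines its parity.

Choose an integer matrix $\theta\in\mf t$ which is constant on each block and strictly decreases from one block to the next. The signs of the eigenvalues of $\operatorname{ad}\theta$ give $\g=\mf u^-\oplus\mf l\oplus\mf u$, where $\mf l=\bigoplus_k\gl_{|\la^{(k)}|}$ contains $e$. We define $U(\mf l,e)$ by restricting the above data to $\mf l$. The element
\[
\theta_0=\sum_i(\col(i)-i)E_{ii}\in\mf t
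\]
plays the same role when every row is regarded as a block. It gives $\g=\mf u_0^-\oplus\mf l_0\oplus\mf u_0$, and $e$ is principal in $\mf l_0$.

\subsection{Two filtrations}

Assign to $E_{ij}$ the
\[
\text{\emph{column degree} }\ 2(\col(j)-\col(i))+1
\qquad\text{and the \emph{row degree} }\ 2(j-i)+1 .
\]
All these degrees are odd. The negative and positive parts of $\g$ are $\mf m,\mf p$ for the column degree, and $\mf n^-,\mf b$ for the row degree. On vectors of weight $\nu$, the two degrees differ by the constant $2\nu(\theta_0)$. We call a vector \emph{homogeneous} if it has a weight and a degree.

Fix either degree. Let $U^{\le d}$, for $d\in\Z$, be the span of the products $\bar x_1\cdots\bar x_k$ of total degree at most $d$. We have
\[
[\bar x,\bar y]=\overline{[x,y]}+\omega(x,y),\qquad\text{where }\ \omega(x,y)=\chi([x,y]).
\]
The first term on the right has degree $\deg x+\deg y-1$. The second vanishes unless $\deg x+\deg y=0$. So reordering a product never raises its degree. By the PBW theorem, for any ordered homogeneous basis of $\g$, the ordered monomials of degree at most $d$ form a basis of $U^{\le d}$. Hence $\Aa=\gr U$ is the algebra generated by $\g$ subject to $[x,y]=\omega(x,y)$. The image in $\Aa$ of an element of $U$ is called its \emph{symbol}.

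The radical of $\omega$ is $\g_e$. Choose a complement $\mf v$ to $\g_e$ spanned by homogeneous vectors. Then
\[
\Aa=\Aa(\mf v)\otimes S(\g_e),
\]
where $\Aa(\mf v)$ is the Weyl--Clifford algebra of the nondegenerate space $(\mf v,\omega)$. Now complete each weight space:
\[
\widehat U=\bigoplus_\nu\ \varprojlim_d\ U_\nu/U_\nu^{\le-d}.
\]
On $U_\nu$ the two filtrations differ by a shift. Thus \emph{the algebra $\widehat U$ is the same for both}, and $\gr\widehat U=\Aa$ for both.

\subsection{Splitting off the Weyl--Clifford algebra}

A \emph{lifting} is a weight-preserving linear map $\iota:\mf v\to\widehat U$ such that $\iota(v)$ has symbol $v$ for homogeneous $v$, and $[\iota(v),\iota(v')]=\omega(v,v')$ for all $v,v'$.

We use the column filtration for the rest of this section. We have $U^{\le-1}\subset U\bar{\mf m}$, as one sees by ordering monomials with $\mf m$ on the right. So the filtration $Q^{\le d}=U^{\le d}1_Q$ vanishes for $d<0$, and the action of $U$ on $Q$ extends to $\widehat U$.

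\begin{prop}\label{prop:split}
Liftings exist. For any lifting $\iota$, the centralizer $W'$ of $\iota(\mf v)$ in $\widehat U$ satisfies $\gr W'=S(\g_e)$, and $w\mapsto w1_Q$ is an isomorphism of filtered algebras $W'\to W$.
\end{prop}

\begin{proof}
Regard $\mf v$ as an abelian Lie superalgebra acting on $\Aa$ by brackets. On ordered monomials it acts by the partial derivatives in the variables from $\mf v$. Its cochain complex is therefore the polynomial de Rham complex of a superspace, tensored with $S(\g_e)$. The Poincar\'e lemma gives
\[
H^0(\mf v,\Aa)=S(\g_e),\qquad H^1(\mf v,\Aa)=H^2(\mf v,\Aa)=0 .
\]

\emph{Existence.} Start with $\iota(v)=\bar v$. Suppose that $c(v,v')=[\iota(v),\iota(v')]-\omega(v,v')$ always has degree at most $\deg v+\deg v'-k$; initially this holds with $k=1$. By the Jacobi identity, the components in that degree form a $2$-cocycle. It is the coboundary of a weight-preserving map $\beta:\mf v\to\Aa$ of degree $-k$. Subtract a lift of $\beta$ from $\iota$. The terms linear in $\beta$ cancel the cocycle, and the quadratic term has degree at most $\deg v+\deg v'-2k$. So $k$ increases, and the process converges to a lifting.

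\emph{The centralizer.} Symbols of elements of $W'$ commute with $\mf v$, so they lie in $S(\g_e)$. Conversely, let $w$ be a weight vector whose symbol lies in $S(\g_e)$ and has degree $d$. Then $[\iota(v),w]$ has degree at most $\deg v+d-k$ for all $v$, with $k=1$. As the brackets $[\iota(v),\iota(v')]$ are scalars, the components in that degree form a $1$-cocycle. We can therefore increase $k$ by subtracting from $w$ an element of the same weight and of degree $d-k$. In the limit we get an element of $W'$ with the given symbol.

Lift a homogeneous basis of $\g_e$ to weight vectors in $W'$. Since $\g_e$ lies in positive degrees, $W'$ has no nonzero elements of negative degree, and the ordered monomials in these lifts form a basis of $W'$. Adjoin the images under $\iota$ of a homogeneous basis of $\mf v$, and order all the lifts in any way. Comparing symbols, we obtain:
\begin{equation}\label{eq:expand}
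\parbox{0.82\textwidth}{every element of $\widehat U_\nu^{\le d}$ is a convergent linear combination of ordered monomials in these lifts, of weight $\nu$ and degree at most $d$.}
\end{equation}

\emph{Comparison with $W$.} Note that $\mf v=(\mf v\cap\mf p)\oplus\mf m$, and that $\omega$ pairs the two summands perfectly. A vector of $Q$ is killed by $\bar{\mf m}$ if and only if it is killed by $\widehat U^{\le-1}$. By \eqref{eq:expand}, with $\iota(\mf m)$ ordered last, this holds if and only if it is killed by $\iota(\mf m)$.

Now $\gr Q=\Aa/\Aa\mf m$, and the filtration of $Q$ is bounded below. So $Q$ has a basis of vectors $\mathbf v\,w1_Q$, where $\mathbf v$ is an ordered monomial in $\iota(\mf v\cap\mf p)$ and $w$ runs over the basis of $W'$. On this basis $\iota(\mf m)$ acts by the partial derivatives of $\mathbf v$. Hence $w\mapsto w1_Q$ is a bijection $W'\to W$, and it preserves degrees and symbols. Finally, if $u\in U$ and $u\equiv w$ modulo $\widehat U^{\le-1}$, then $u1_Q=w1_Q$ and $u(w'1_Q)=ww'1_Q$ for $w'\in W'$. So the bijection is multiplicative.
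\end{proof}

From now on we fix $\iota$ and identify $W$ with $W'\subset\widehat U$. Elements of $Z(\g)$ lie in $W'$ and correspond to their usual images in $W$.

\subsection{Passing to a Levi subalgebra}

Let $W=\bigoplus_kW_k$ be the grading by $\operatorname{ad}\theta$. Let $\pr:U\to U(\mf u^-\oplus\mf l)$ be the projection along $U\mf u$; it maps $Z(\g)$ to $Z(\mf l)$. Lift homogeneous bases of $\g_e\cap\mf u^-$, $\g_e\cap\mf l$ and $\g_e\cap\mf u$ to $W$. We write $\bw^-,\bw^0,\bw^+$ for ordered monomials in the three sets of lifts.

The next lemma is the super form of the basic construction in \cite[\S4]{BGK08} and \cite{Los12}.

\begin{lem}\label{lem:levi}
The map $\pr$ induces a surjective homomorphism $\phi:W_{\ge0}\to U(\mf l,e)$ with kernel $W_{\ge0}\cap WW_{>0}$, such that
\begin{equation}\label{eq:phi}
\phi(t)\in t+\C\quad(t\in\mf t),\qquad \phi(z)=\pr(z)\quad(z\in Z(\g)).
\end{equation}
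The right $U(\mf l,e)$-module $W/WW_{>0}$ is free on the monomials $\bw^-$.
\end{lem}

\begin{proof}
In the order $\mf u^-,\mf l,\mf u$, the map $\pr$ deletes the monomials that involve $\mf u$. So it preserves weights and filtrations, and it extends to $\widehat U$. Its kernel is a left ideal containing all elements of positive $\theta$-degree. In $\theta$-degree $0$ it is an algebra homomorphism to the completion of $U(\mf l)$.

Proposition~\ref{prop:split} and its proof apply to $\mf l$, and $\pr\circ\iota$ is a lifting of $\mf v\cap\mf l$. The algebra $\pr(W_0)$ centralizes this lifting, so it lies in $U(\mf l,e)$. This defines $\phi$.

The products $\bw^-\bw^0\bw^+$ form a basis of $W$, and those with $\bw^+\ne1$ lie in $WW_{>0}$. The map $\pr$ kills $WW_{>0}$ and preserves the symbols of the products $\bw^-\bw^0$. Hence the latter form a basis of $W/WW_{>0}$, and the $\phi(\bw^0)$ form a basis of $U(\mf l,e)$. This gives the surjectivity, the kernel and the freeness.

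The second formula in \eqref{eq:phi} holds by construction. For the first, the elements $\phi(t)$ and $t$ of $U(\mf l,e)$ both have degree $1$ and symbol $t$. Their difference lies in $U(\mf l,e)^{\le0}=\C$.
\end{proof}

\section{Character formulas of simple modules}\label{sec:char}

In this section we define the modules in Theorem~\ref{thm:A} and prove the three theorems of the introduction.

\subsection{Verma modules and standard modules}

Let $\varepsilon_i\in\mf h^*$ be dual to the $E_{ii}$, with $(\varepsilon_i,\varepsilon_j)=s_i\delta_{ij}$. Fix $\rho\in\bigoplus\Z\varepsilon_i$ with $2(\rho,\alpha)=(\alpha,\alpha)$ for all simple roots $\alpha$. For $B\in\C^N$, define $\eta_B\in\mf h^*$ by $(\eta_B+\rho,\varepsilon_i)=b_i$. Let $\mc M(B)$ and $\mc L(B)$ be the Verma module and the simple module of highest weight $\eta_B$ in the BGG category $\mc O$ of $(\g,\mf b)$. Objects of $\mc O$ have finite length.

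For a $U(\mf l,e)$-module $X$, put $\mc I(X)=W\otimes_{W_{\ge0}}X$, where $W_{\ge 0}$ acts through $\phi$. By Lemma~\ref{lem:levi}, we have $\mc I(X)=\bigoplus\bw^-\otimes X$, so $\mc I$ is exact. If $X$ is finite-dimensional and simple, then $X$ is the top $\theta$-eigenspace of $\mc I(X)$, and $\mc I(X)$ has a simple head.

Take first $\theta=\theta_0$. Kostant's theorem \cite[\S2.4]{Kos78} says that $Z(\mf l_0)\to U(\mf l_0,e)$ is an isomorphism. Let $\C_B$ be the character by which $Z(\mf l_0)$ acts on the $\mf l_0$-Verma module of highest weight $\eta_B$. The characters of $Z(\mf l_0)$ are thus parametrized by $B\in\C^N$, up to permutations within rows. The \emph{Verma module} of $W$ is $M(B)=\mc I(\C_B)$, and $L(B)$ is its head. We have $L(B)\cong L(B')$ exactly when $B$ and $B'$ differ by permutations within rows.

Return to a general $\theta$. The algebra $\mf l(0)=\mf l\cap\g(0)$ is a product of general linear Lie algebras, one for each column of each block. Let $\rho_{\mf l}$ and $\rho'$ be the half sums of the roots of the Borel subalgebras $\mf b\cap\mf l$ and $\mf b'=(\mf b\cap\mf l(0))\oplus(\mf m\cap\mf l)$ of $\mf l$. Put
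\[
\mu_B=\eta_B+\rho_{\mf l}-\rho'.
\]
Let $K(\mf l,B)$ be the $\mf l(0)$-Verma module of highest weight $\mu_B$, viewed as a $U(\mf l,e)$-module through the Miura transform of $\mf l$. On $Z(\mf l)$, this transform is the projection to $U(\mf l(0))$ along $U(\mf l)(\mf m\cap\mf l)$. So $Z(\mf l)$ acts on $K(\mf l,B)$ as it does on the $\mf b'$-Verma module of highest weight $\mu_B$. Since $\mu_B+\rho'=\eta_B+\rho_{\mf l}$, it follows from \eqref{eq:phi} that
\begin{equation}\label{eq:central}
Z(\g)\text{ acts on }K(B):=\mc I(K(\mf l,B))\text{ and on }M(B)\text{ as it does on }\mc M(B).
\end{equation}

The group $C$ is the Weyl group of $\mf l(0)$, and $\mu_{\sigma B}=\sigma\cdot\mu_B$ for its dot action. For $A\in\Std$ the weight $\mu_A$ is dominant integral. Let $V(\mf l,A)$ be the pullback to $U(\mf l,e)$ of the finite-dimensional simple $\mf l(0)$-module of highest weight $\mu_A$. The \emph{standard module} is
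\[
\Delta(A)=\mc I(V(\mf l,A)).
\]

Let $L(\mf l,A)$ be the composition factor of $V(\mf l,A)$ that contains its highest weight, and let $L^\theta(A)$ be the head of $\mc I(L(\mf l,A))$. By \cite[Theorems~7.9 and 7.13]{BK08}, the $L(\mf l,A)$ for $A\in\Std$ are all the finite-dimensional simple $U(\mf l,e)$-modules with integer weights. We will see that $L^\theta(A)\cong L(A)$.

The category $\Pcat$ consists of the finitely generated $W$-modules with the following properties. Each vector is killed by $W_k$ for $k\gg0$. The subspace killed by $W_{>0}$ is finite-dimensional. The weights are integers, in the sense that every simple subquotient is some $L^\theta(A)$.

\begin{rem}
The constant shifts in these definitions can be placed in $\phi$, in the Miura transform, or in the highest weights, and conventions vary. We have put them all into $\mu_B$. The normalization is \eqref{eq:central}: the entries of a tableau are the $\rho$-shifted coordinates of the central character; cf.\ \cite{BK08} and \cite[\S3.6]{CW26}. The map $\phi$ is not unique, but $K(B)$ and $\Delta(A)$ may be defined with any $\phi$ having the properties listed in Lemma~\ref{lem:levi}, since only those are used below.
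\end{rem}

\subsection{An exact functor}

\begin{thm}\label{thm:functor}
There is an exact functor $\mc F$ from $\mc O$ to $W$-modules such that, for $B\in\Z^N$,
\[
\mc F\mc M(B)\cong M(B),\qquad
\mc F\mc L(B)\cong\begin{cases}L(B)&\text{if }B\in\Row,\\0&\text{otherwise.}\end{cases}
\]
In particular, $M(B)$ has finite length.
\end{thm}

In the proof we use the row filtration and take $\theta=\theta_0$. Put $\mf m_0=\mf n^-\cap\mf l_0$, and let $I$ be the kernel of the character $\chi$ of $U(\mf m_0)$. We use the following form of the Artin--Rees lemma \cite[\S4.2]{MR01}. If $X\subset Y$ are finitely generated modules over the enveloping algebra of a nilpotent Lie algebra, then the topology on $Y$ defined by the powers of the augmentation ideal induces the corresponding topology on $X$. Hence completion is exact on such modules. The same holds for $I$, since $x\mapsto\bar x$ extends to an automorphism of $U(\mf m_0)$.

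\begin{proof}
\emph{Step 1: completion.} Let $M\in\mc O$. Choose a finite-dimensional $\mf b$-stable subspace $M^0$ generating $M$, and put $M^{\le d}=U^{\le d}M^0$. As $\mf b$ has positive degrees, $M^{\le d}=U(\mf n^-)^{\le d}M^0$. In particular $M^{\le0}=M$.

Order monomials with $\mf m_0$ to the left of $\mf u_0^-$. Only finitely many monomials in $\mf u_0^-$ have a given weight. So for each weight $\nu$ there are finitely many vectors $z_j$ and integers $d_j$ such that
\[
M_\nu^{\le d}=\sum_jU(\mf m_0)^{\le d-d_j}z_j\qquad\text{for all }d .
\]
We have $U(\mf m_0)^{\le-2Nk}\subset I^k\subset U(\mf m_0)^{\le-k}$. Thus $M_\nu$ is finitely generated over $U(\mf m_0)$, and the filtration defines its $I$-adic topology. Therefore
\[
M\longmapsto\widehat M=\bigoplus_\nu\ \varprojlim_k\ M_\nu/I^kM_\nu
\]
is an exact functor from $\mc O$ to $\widehat U$-modules.

\smallskip
\emph{Step 2: the functor.} Choose homogeneous bases of $\mf v\cap\mf b$ and $\mf v\cap\mf n^-$ that are dual under $\omega$. Let $x_i$ and $y_i$ be their images under $\iota$. Then $[x_i,y_j]=\delta_{ij}$ and $[x_i,x_j]=[y_i,y_j]=0$. Define
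\[
\mc FM=\{u\in\widehat M\mid x_iu=0\text{ for all }i\}.
\]
This is a $W$-module, since $W$ centralizes the $x_i$. Consider the vacuum projector
\[
\varpi=\prod_i\Big(\sum_{k\ge0}\frac{(-1)^k}{k!}\,y_i^kx_i^k\Big),
\]
in which the factor of an odd pair is $1-y_ix_i$. It converges on $\widehat M$, because $y_i^k\widehat M\subset\widehat M^{\le-k}$. It preserves weights and the filtration, and it commutes with $W$. The commutation relations give $x_i\varpi=\varpi y_i=0$, and $\varpi$ is the identity on $\mc FM$. So $\mc FM=\varpi\widehat M$ is a natural direct summand of $\widehat M$, and $\mc F$ is exact.

\smallskip
\emph{Step 3: Verma modules.} Let $M=\mc M(B)$, and let $M^0=\C v$ be its highest weight space, of weight $\nu_0$. Then $\gr M=S(\mf n^-)v$. Since $\g_e\cap\mf m_0=0$, we have
\[
\mf n^-=(\mf v\cap\mf n^-)\oplus(\g_e\cap\mf u_0^-).
\]
So the vectors $\mathbf y\bw^-v$, with $\mathbf y$ an ordered monomial in the $y_i$, form a topological basis of $\widehat M$. Apply $\varpi$. Only finitely many $\bw^-$ have a given weight, so the vectors $\bw^-\varpi v$ span $\mc FM$. They are linearly independent, as one sees from their symbols, because $\varpi v\equiv v$ modulo $\widehat M^{\le-1}$.

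The vector $\varpi v$ lies in $\widehat M_{\nu_0}$, the completion of the $\mf l_0$-Verma module of highest weight $\eta_B$. This space is killed by $\mf u_0$. So $w\in W_{\ge0}$ acts on it as $\pr(w)\in Z(\mf l_0)$ does, namely by the character $\C_B$. The resulting map $M(B)\to\mc FM$ sends the basis $\{\bw^-\otimes1\}$ to the basis $\{\bw^-\varpi v\}$.

\smallskip
\emph{Step 4: vanishing.} Let $L=\mc L(B)$. By exactness, $\mc FL$ is a quotient of $M(B)$.

Suppose $B\notin\Row$, say $s_i(b_i-b_{i+1})>0$ with $i,i+1$ in one row. Then $y=E_{i+1,i}$ acts nilpotently on the highest weight vector $v$ of $L$, while $\chi(y)\ne0$. So $\bar y$ is invertible on $\C[y]v$, and $v\in I^kL_{\nu_0}$ for all $k$. The image of $L=Uv$ in $\widehat L$ is thus zero. It is also dense, so $\mc FL=0$.

Suppose $B\in\Row$. Then the $\mf l_0$-Verma module $\mc M(B)_{\nu_0}$ is antidominant, hence simple. So it maps isomorphically onto $L_{\nu_0}$, and $\mc FL\ne0$.

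\smallskip
\emph{Step 5: simplicity.} Suppose that $\mc FL$ has a nonzero proper submodule. It does not contain the generator $\varpi v$. Taking a weight vector in it with maximal $\theta_0$-eigenvalue, we get $0\ne u\in\widehat L_\nu$ with $\nu\ne\nu_0$, killed by $W_{>0}$ and by all $x_i$.

By \eqref{eq:expand}, a weight vector of $\mf u_0$ is a convergent sum of terms $\mathbf y\,w\,\mathbf x$ of positive $\theta_0$-degree, where $w\in W$ and $\mathbf x$ is a monomial in the $x_i$. The $y_i$ have nonpositive $\theta_0$-degree. So in each term either $\mathbf x\ne1$ or $w\in W_{>0}$. Hence $\mf u_0u=0$.

Consider the homomorphism of finitely generated $U(\mf m_0)$-modules
\[
\delta:L_\nu\longrightarrow\Hom(\mf u_0,L)_\nu=\bigoplus_\alpha(\mf u_0)_\alpha^*\otimes L_{\nu+\alpha},\qquad\delta(z)(x)=xz .
\]
It is injective: a nonzero vector of $L_\nu$ killed by $\mf u_0$ would generate a submodule that misses the weight $\nu_0$.

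Let $E$ be a finite-dimensional $\mf m_0$-module killed by all products of more than $c$ elements of $\mf m_0$, and let $X$ be any $\mf m_0$-module. Iterating the identity $a\otimes\bar yz=\bar y(a\otimes z)-ya\otimes z$ gives $E\otimes I^{k+c}X\subset I^k(E\otimes X)$. This applies to $E=(\mf u_0)^*_\alpha$.

Now choose $z_j\in L_\nu$ converging to $u$. Then $xz_j\to0$ for every $x\in\mf u_0$. By the inclusion just proved, $\delta(z_j)\to0$ in the $I$-adic topology. By Artin--Rees, $z_j\to0$, so $u=0$. This contradiction shows that $\mc FL$ is simple for $B\in\Row$, and so $\mc FL\cong L(B)$.
\end{proof}

\subsection{Characters of standard modules}

\begin{thm}\label{thm:trace}
For $B\in\Z^N$, the module $K(B)$ has finite length and the same highest weight as $M(B)$, and $[K(B)]=[M(B)]$ in the Grothendieck group of $W$-modules of finite length.
\end{thm}

\begin{proof}
Let $B$ range over $\C^N$ for now, and let $X(B)$ be either of the families $M(B)$, $K(B)$. By Lemma~\ref{lem:levi} and the PBW theorem for $\mf l(0)$, the module $X(B)$ has a basis of weight vectors, indexed independently of $B$. In this basis each element of $W$ acts by a matrix whose entries are polynomials in $B$.

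By \eqref{eq:phi}, one basis vector has weight $\eta_B|_{\mf t}+\gamma$, where $\gamma$ depends only on the family. We call this the highest weight. The other basis vectors have smaller $\theta_0$-eigenvalues, with finitely many for each eigenvalue. Their weights differ from the highest weight by sums of roots.

Take a simple subquotient of $X(B)$. Its top $\theta_0$-eigenspace is a finite-dimensional module over the commutative algebra $Z(\mf l_0)$, so it contains an eigenvector. Hence the subquotient is $L(B')$ for some $B'\in\C^N$. We compare $B'$ with $B$ in two ways.

First, the highest weight of $L(B')$ is a weight of $X(B)$. So corresponding row sums of $B'$ and $B$ differ by elements of a countable set $\Sigma\subset\C$ that does not depend on $B$. We may assume $0\in\Sigma$.

Second, $\mc M(B')$ and $\mc M(B)$ have the same central character, by \eqref{eq:central}. The supersymmetric power sums lie in the image of the Harish-Chandra homomorphism \cite[\S2.2]{CW12}. So $\sum s_i(b_i')^k=\sum s_ib_i^k$ for all $k\geq1$, that is,
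\begin{equation}\label{eq:ber}
\prod_i(\xi-b_i')^{s_i}=\prod_i(\xi-b_i)^{s_i}\qquad\text{in }\C(\xi).
\end{equation}

Call $B$ \emph{generic} if no nontrivial integer linear combination of its entries lies in $\Sigma$. The generic $B$ form the complement of countably many hyperplanes, so they are Zariski dense. For generic $B$ the entries are distinct, and \eqref{eq:ber} shows that $B'$ is a permutation of $B$. The row sums then show that this permutation preserves rows. So every simple subquotient of $X(B)$ is isomorphic to $L(B)$. The highest weight of $X(B)$ occurs in some simple subquotient, hence in all of them, and it has multiplicity one. Therefore
\[
K(B)\cong L(B)\cong M(B)\qquad\text{for generic }B .
\]

In particular the two families have the same $\gamma$. Let $W^{\mf t}$ be the weight zero subalgebra of $W$. Fix $w\in W^{\mf t}$ and $\beta\in\mf t^*$. The traces of $w$ on the spaces of weight $\eta_B|_{\mf t}+\gamma+\beta$ in $K(B)$ and in $M(B)$ are polynomials in $B$. They agree for generic $B$, hence for all $B$. It follows that, for all $B$ and $\nu$, the finite-dimensional $W^{\mf t}$-modules $K(B)_\nu$ and $M(B)_\nu$ have the same composition factors with multiplicities.

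Finally, let $B\in\Z^N$. If $Y$ is a simple $W$-module which is a sum of weight spaces and $Y_\nu\ne0$, then $Y_\nu$ is simple over $W^{\mf t}$. It determines $Y$, which is the unique simple quotient of $W\otimes_{W^{\mf t}}Y_\nu$. So every simple subquotient of $K(B)$ is one of the finitely many composition factors of $M(B)$. Choose a weight of each of these factors. The sum of the dimensions of the corresponding weight spaces of $K(B)$ bounds its length. The multiplicities can be read off from the same weight spaces, so they agree.
\end{proof}

\subsection{Simple character formulas in $\Pcat$}

The BKL theorem \cite{CLW15,BLW17} states that, for every sign sequence $(s_1,\dots,s_N)$ and every $B\in\Z^N$,
\begin{equation}\label{eq:BKL}
M_B=\sum_{B'\in\Z^N}[\mc M(B):\mc L(B')]\,\pounds_{B'}\qquad\text{in }\widehat\TT\text{ at }q=1 .
\end{equation}

\begin{thm}\label{thm:main}
Every object of $\Pcat$ has finite length, and the simple objects are the modules $L^\theta(A)\cong L(A)$ for $A\in\Std$. Each $\Delta(A)$ lies in $\Pcat$, and at $q=1$ we have
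\begin{equation}\label{eq:main}
\Delta_A=\sum_{B\in\Std}[\Delta(A):L(B)]\,L_B .
\end{equation}
Consequently, let $[\Pcat]^\wedge$ be the completion of the Grothendieck group with respect to the simple classes. Then:
\begin{enumerate}
\item $[\Pcat]^\wedge$ is also the completion with respect to the classes $[\Delta(A)]$, and the assignment $[\Delta(A)]\mapsto\Delta_A$ defines an isomorphism $\Psi:[\Pcat]^\wedge\to\widehat P^{\bflaep}(\VV_\Z)$;
\item $\Psi([L(A)])=L_A$ for all $A\in\Std$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A\in\Std$. The module $L^\theta(A)$ is a simple subquotient of $K(A)$ containing the highest weight. By Theorem~\ref{thm:trace}, it is isomorphic to $L(A)$.

Take the Weyl character formula for $\mf l(0)$, pull back by the Miura transform, and apply the exact functor $\mc I$. Theorems~\ref{thm:trace} and \ref{thm:functor} then give
\[
[\Delta(A)]=\sum_{\sigma\in C}\sgn(\sigma)[K(\sigma A)]=\sum_{\sigma\in C}\sgn(\sigma)[M(\sigma A)]=\sum_{B\in\Row}d_{A,B}[L(B)],
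\]
where $d_{A,B}=\sum_{\sigma\in C}\sgn(\sigma)[\mc M(\sigma A):\mc L(B)]$. On the other hand, \eqref{eq:alt}, \eqref{eq:BKL} and Lemma~\ref{lem:bases} give, at $q=1$,
\[
\jmath(\Delta_A)=\sum_{\sigma\in C}\sgn(\sigma)\,\pi(M_{\sigma A})=\sum_{B\in\Row}d_{A,B}\,\pi(\pounds_B).
\]
Write $\Delta_A=\sum_{B\in\Std}c_{A,B}L_B$, with $(c_{A,B})$ unitriangular for $\preceq_T$. Apply $\jmath$ and compare coefficients, using Lemma~\ref{lem:bases}. We find $d_{A,B}=c_{A,B}$ for $B\in\Std$, and $d_{A,B}=0$ otherwise. This proves \eqref{eq:main}. It also shows that $\Delta(A)$ has a finite composition series with factors in $\Pcat$, so $\Delta(A)\in\Pcat$.

Next let $X\in\Pcat$, and let $X^{(k)}$ be the $W_{\ge0}$-submodule of vectors killed by $W_{>k}$. The finitely many lifts of a basis of $\g_e\cap\mf u$ map $X^{(k)}$ into $X^{(k-1)}$, and their common kernel is $X^{(0)}$. By induction each $X^{(k)}$ is finite-dimensional, and one of them generates $X$. A composition series of that one over $W_{\ge0}$ generates a finite filtration of $X$. Its nonzero sections are quotients of modules $\mc I(L(\mf l,A))$, hence subquotients of standard modules. So $X$ has finite length, and the $[L(A)]$ form a basis of $[\Pcat]$.

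Define $\Psi$ on the completion by $[L(A)]\mapsto L_A$. It is an isomorphism, and by \eqref{eq:main} it sends $[\Delta(A)]$ to $\Delta_A$. The matrix $(c_{A,B})$ is unitriangular and $\preceq_T$ has finite intervals. Hence the standard classes and the simple classes define the same completion. This proves (1) and (2).
\end{proof}

\begin{thebibliography}{CCM23}

\bibitem[Ba97]{Ba97} E.~Backelin, \emph{Representation of the category $\mc O$ in Whittaker categories}, Int. Math. Res. Not. (1997), 153--172.

\bibitem[Bru03]{Bru03} J.~Brundan, \emph{Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\gl(m|n)$}, J. Amer. Math. Soc. \textbf{16} (2003), 185--231.

\bibitem[Bru06]{Bru06} J.~Brundan, \emph{Dual canonical bases and Kazhdan--Lusztig polynomials}, J. Algebra \textbf{306} (2006), 17--46.

\bibitem[BG19]{BG19} J.~Brundan and S.~Goodwin, \emph{Whittaker coinvariants for $\mathrm{GL}(m|n)$}, Adv. Math. \textbf{347} (2019), 273--339.

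\bibitem[BGK08]{BGK08} J.~Brundan, S.~Goodwin and A.~Kleshchev, \emph{Highest weight theory for finite $W$-algebras}, Int. Math. Res. Not. (2008), Art. ID rnn051.

\bibitem[BK08]{BK08} J.~Brundan and A.~Kleshchev, \emph{Representations of shifted Yangians and finite $W$-algebras}, Mem. Amer. Math. Soc. \textbf{196} (2008), no.~918.

\bibitem[BLW17]{BLW17} J.~Brundan, I.~Losev and B.~Webster, \emph{Tensor product categorifications and the super Kazhdan--Lusztig conjecture}, Int. Math. Res. Not. (2017), 6329--6410.

\bibitem[CCM23]{CCM23} C.-W.~Chen, S.-J.~Cheng and V.~Mazorchuk, \emph{Whittaker categories, properly stratified categories and Fock space categorification for Lie superalgebras}, Comm. Math. Phys. \textbf{401} (2023), 717--768.

\bibitem[CLW15]{CLW15} S.-J.~Cheng, N.~Lam and W.~Wang, \emph{The Brundan--Kazhdan--Lusztig conjecture for general linear Lie superalgebras}, Duke Math. J. \textbf{164} (2015), 617--695.

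\bibitem[CW12]{CW12} S.-J.~Cheng and W.~Wang, \emph{Dualities and representations of Lie superalgebras}, Grad. Stud. Math. \textbf{144}, Amer. Math. Soc., 2012.

\bibitem[CW25]{CW25} S.-J.~Cheng and W.~Wang, \emph{Super duality for Whittaker modules and finite $W$-algebras}, arXiv:2410.08617.

\bibitem[CW26]{CW26} S.-J.~Cheng and W.~Wang, \emph{Simple character formulas for finite $W$-superalgebras of type $A$}, arXiv:2603.01373.

\bibitem[Kos78]{Kos78} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[Los10]{Los10} I.~Losev, \emph{Quantized symplectic actions and $W$-algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 35--59.

\bibitem[Los12]{Los12} I.~Losev, \emph{On the structure of the category $\mc O$ for $W$-algebras}, S\'emin. Congr. \textbf{24} (2012); arXiv:0812.1584.

\bibitem[Los15]{Los15} I.~Losev, \emph{Dimensions of irreducible modules over $W$-algebras and Goldie ranks}, Invent. Math. \textbf{200} (2015), 849--923.

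\bibitem[LP26]{LP26} K.~Lu and Y.-N.~Peng, \emph{Representations of shifted super Yangians and finite $W$-superalgebras of type $A$}, arXiv:2603.07541.

\bibitem[Lus10]{Lus10} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 2010 reprint.

\bibitem[MR01]{MR01} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. \textbf{30}, Amer. Math. Soc., 2001.

\bibitem[MS97]{MS97} D.~Mili\v{c}i\'c and W.~Soergel, \emph{The composition series of modules induced from Whittaker modules}, Comment. Math. Helv. \textbf{72} (1997), 503--520.

\bibitem[SX20]{SX20} B.~Shu and H.~Xiao, \emph{Super formal Darboux--Weinstein theorem and finite $W$-superalgebras}, J. Algebra \textbf{550} (2020), 242--265.

\end{thebibliography}

\end{document}
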